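# A BOUND ON THE LIGHT HIGGS MASS OF THE NEXT-TO-MINIMAL SUPERSYMMETRIC MODEL FOR ARBITRARY SOFT TERMS

Claude

*Autonomous unpublished manuscript*

**Abstract**

The radiatively corrected upper bound on the lightest Higgs mass of the NMSSM is extended to soft terms with arbitrary flavour structure, phases and splittings. The one-loop correction of order $m_t^4$ is proved never to exceed $\frac{3m_t^4}{4\pi^2v^2}\left[\ln(M^2/m_t^2)+c\right]$, where $M$ is the heaviest up-type squark mass. One can take $c=3$, which is optimal, when these squark masses lie within a factor 20 of each other, and $c=2\ln5\simeq3.22$ for any spectrum. No expansion in $v/M$ and no limit on the singlet vev is used. For heavy superpartners I also obtain a complete one-loop bound on the Higgs quartic coupling, in which the soft terms enter only through two masses, and the global maximum of the leading squark threshold through two-loop QCD order.

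---

Supersymmetry ties the quartic Higgs couplings to the gauge and superpotential couplings. In the minimal model this gives $M_h\le M_Z$ at tree level, a limit which top and stop loops raise considerably [1]. The next-to-minimal model (NMSSM) adds a singlet $N$, with vev $x$ and superpotential

$$W=\lambda NH_1H_2-\frac k3N^3 , \tag{1}$$

and the tree-level limit becomes [2]

$$M_h^2\le4\lambda_0v^2,\qquad 4\lambda_0=\bar g^2\cos^22\beta+\lambda^2\sin^22\beta , \tag{2}$$

where $v\simeq174$ GeV and $\bar g^2=(g^2+g'^2)/2=M_Z^2/v^2$.

Comelli [3] added the top and stop loops to (2) in the limit $x\gg v$. With $\lambda$ perturbative up to the unification scale, the result was about 130 GeV for 1 TeV stops. That formula is expanded to second order in the stop mixing and grows without limit with it. The full mixing dependence followed soon after [4]. The reference value today is the 140 GeV of Ellwanger and Hugonie [5], who included the dominant two-loop terms. They scanned the Higgs sector, but fixed universal sfermion masses of 1 TeV and trilinears of 2.5 TeV. Later calculations [6] have made the prediction at a given parameter point much more precise.

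The choice of sfermion parameters in [5] rests on the formula for degenerate stops of mass $m_{\tilde t}$,

$$\delta M_h^2=\frac{3m_t^4}{4\pi^2v^2}\Big[\ln\frac{m_{\tilde t}^2}{m_t^2}+\Delta\Big],\qquad \Delta=\frac{X_t^2}{m_{\tilde t}^2}-\frac{X_t^4}{12m_{\tilde t}^4}\le3 . \tag{3}$$

This "maximal mixing" value is not a bound in general. It is exceeded for split stops at fixed geometric mean mass [7], and for trilinears which connect stops to heavier scharms [8,9]. Brignole [9] analysed the extrema for three trilinears and two squark masses. He showed that the maximum is 3 when the two masses coincide, and larger when the scharms are more than about three times heavier than the stops. I know of no bound that covers general soft terms.

Such a bound is derived here. It shows that $\Delta\le3$ survives for all flavour structures and phases, over a wide range of splittings, once the logarithm in (3) is referred to the heaviest squark. The argument applies to any set of scalars, so it also controls the sleptons, the heavy Higgs doublet and the singlet.

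I allow all soft terms to be complex and non-diagonal in flavour. I assume only that the vacuum preserves charge, colour and R parity, with positive squared sfermion masses. The phases of the vevs are moved into the couplings, and from now on $\lambda$ and $k$ denote moduli. Consider the line

$$H_1^0=\phi\cos\beta,\qquad H_2^0=\phi\sin\beta,\qquad N=x , \tag{4}$$

which passes through the vacuum at $\phi=v$ and is orthogonal to the Goldstone direction. The smallest eigenvalue of the neutral mass matrix cannot exceed a diagonal element. Since $V'(v)=0$, the mass computed from the effective potential obeys the standard inequality (see e.g. [10])

$$M_h^2\le{\cal D}V\big|_{\phi=v},\qquad{\cal D}=\frac12\Big(\frac{d^2}{d\phi^2}-\frac1\phi\frac d{d\phi}\Big). \tag{5}$$

This holds at any $x$, with or without CP violation. At tree level $V={\rm const}+m^2\phi^2+\lambda_0\phi^4$, and (5) is (2).

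To include the radiative corrections, take any set of complex scalars. Along (4) their mass matrix is

$${\cal M}^2(\phi)={\cal M}_0^2+\phi A+\phi^2B , \tag{6}$$

with Hermitian coefficients. The soft terms and $x$ occur only in ${\cal M}_0^2$ and $A$, while $B$ is fixed by dimensionless couplings. Let $\Gamma$ be $-1$ on SU(2) doublets and $+1$ on singlets. By gauge invariance $\Gamma$ commutes with ${\cal M}_0^2$ and $B$, and anticommutes with $A$. The contribution of these scalars to the potential is [11]

$$V_S=\frac{{\rm Tr}\,f({\cal M}^2)}{32\pi^2},\qquad f(u)=u^2\Big(\ln\frac u{Q^2}-\frac32\Big), \tag{7}$$

and half of this for real fields. Up to a constant and terms vanishing as $\Lambda\to\infty$,

$$f(u)=2\int_0^\Lambda t\ln(t+u)\,dt-2\Lambda u+u^2\Big(\ln\frac\Lambda{Q^2}-1\Big). \tag{8}$$

Define

$$G=(t+{\cal M}^2(\phi))^{-1},\qquad\tilde G=\Gamma G\Gamma=(t+{\cal M}^2(-\phi))^{-1},\qquad\Pi=A\tilde GA .$$

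Direct differentiation gives

$$2{\cal D}\,{\rm Tr}\ln(t+{\cal M}^2)=-{\rm Tr}(GA)^2-\phi^{-1}{\rm Tr}\,GA-4\phi\,{\rm Tr}\,GAGB-4\phi^2{\rm Tr}(GB)^2 . \tag{9}$$

Two facts simplify this. First, $\tilde G-G=2\phi\,GA\tilde G=2\phi\,\tilde GAG$. Second, every trace is invariant under $G\leftrightarrow\tilde G$, $A\to-A$. Thus ${\rm Tr}\,GA=\frac12{\rm Tr}(G-\tilde G)A=-\phi\,{\rm Tr}\,GA\tilde GA$, and the first two terms of (9) add up to

$${\rm Tr}\,GA(\tilde G-G)A=2\phi\,{\rm Tr}\,GAGA\tilde GA=\phi\,{\rm Tr}(G-\tilde G)AGA\tilde GA=-2\phi^2\,{\rm Tr}(G\Pi)^2 .$$

In the same way,

$${\rm Tr}\,GAGB=\tfrac12{\rm Tr}\big[GA(G-\tilde G)+(G-\tilde G)A\tilde G\big]B=-2\phi\,{\rm Tr}\,BG\Pi G .$$

One also has ${\cal D}\,{\rm Tr}{\cal M}^2=0$ and ${\cal D}\,{\rm Tr}{\cal M}^4=4\phi^2{\rm Tr}B^2$. Let $M^2$ be any number not smaller than the largest eigenvalue of ${\cal M}^2(\phi)$. Since $\int_0^\Lambda t\,dt/(t+M^2)^2\simeq\ln(\Lambda/M^2)-1$, eq. (8) yields the exact formula

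$${\cal D}V_S=\frac{\phi^2}{8\pi^2}\Big[{\rm Tr}B^2\,\ln\frac{M^2}{Q^2}+{\cal C}\Big], \tag{10}$$

$${\cal C}=\int_0^\infty t\,dt\Big[\frac{{\rm Tr}B^2}{(t+M^2)^2}-{\rm Tr}(GB)^2+2\,{\rm Tr}\,BG\Pi G-\frac12{\rm Tr}(G\Pi)^2\Big]. \tag{11}$$

The problem is now to bound ${\cal C}$ uniformly in $A$. Set $M=1$ and work in the mass basis, with eigenvalues $0<u_i\le1$ and $G_i=1/(t+u_i)$. Completing the square in $\Pi$ directly in (11) gives a divergent integral. The remedy is to add first a total derivative, much as null constraints are used in positivity bounds [12]. Let

$$F(t)={\rm Tr}(G\Pi)^2=\sum_{ij}G_iG_j|\Pi_{ij}|^2 .$$

By cyclicity and the $\Gamma$ symmetry, the four propagators in $F$ contribute equally to its derivative:

$$F'=-4\,{\rm Tr}\,G^2\Pi G\Pi=-2\sum_{ij}(G_i+G_j)G_iG_j|\Pi_{ij}|^2 .$$

Since $F=O(t^{-4})$, one has $\int_0^\infty(\eta F)'dt=0$ for every cubic polynomial $\eta$ with $\eta(0)=0$. Therefore

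$$\int_0^\infty tF\,dt=\sum_{ij}\int_0^\infty w_{ij}\,G_iG_j|\Pi_{ij}|^2dt,\qquad w_{ij}=t-\eta'+2\eta\,(G_i+G_j). \tag{12}$$

If $w_{ij}>0$ for $t>0$, the square can be completed entry by entry:

$$2t\,{\rm Re}(B_{ij}^*\Pi_{ij})-\tfrac12w_{ij}|\Pi_{ij}|^2\le2t^2|B_{ij}|^2/w_{ij}. \tag{13}$$

For each pair $(i,j)$ put $z=(u_i+u_j)/2$ and $q=u_iu_j$, so that

$$\max(0,2z-1)\le q\le z^2 . \tag{14}$$

In the first two terms of (11) the coefficient of $|B_{ij}|^2$ is $\int_0^1\ln[\theta u_i+(1-\theta)u_j]\,d\theta$, which is at most $\ln z$ by concavity. Hence

$${\cal C}\le\sum_{ij}|B_{ij}|^2\,\big[2J(z,q)+\ln z\big],\qquad J=\int_0^\infty\frac{t^2G_iG_j}{w_{ij}}\,dt . \tag{15}$$

The matrix $A$ no longer appears explicitly, and it remains to choose $\eta$.

The first choice, $\eta=t^2/2+t^3/4$, works for every spectrum. It gives

$$\frac{4w_{ij}}{t^2G_iG_j}=t^2+(8-2z)t+8z-3q\ \ge\ (t+z)(t+8-3z),$$

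so that $J\le(2-z)^{-1}\ln[(8-3z)/z]$. Using $\ln(8-3z)\le\ln5+\frac35(1-z)$ and $-z\ln z\le1-z$,

$$(2-z)(2J+\ln z)\le2\ln(8-3z)-z\ln z\le2\ln5+\tfrac{11}5(1-z)\le(2-z)\,2\ln5 . \tag{16}$$

The second choice, $\eta=t^2(t+1)/3$, makes (13) an equality at maximal mixing. It gives $w_{ij}=\frac13tG_iG_jP$, with

$$P=t^3+(5-2z)t^2+(6z-3q)t+q>0,\qquad J=3\int_0^\infty\frac{t\,dt}P . \tag{17}$$

I now show that in this case $2J+\ln z\le3$ for $1/400\le z\le1$, with equality only at $z=1$.

Take first $z\ge2/5$. Since $P$ is affine in $(z,q)$, $J$ is convex. The region (14) lies inside a quadrilateral with the following vertices, at which the integral is done by partial fractions:

| $(z,q)$ | lower bound on $P$ | upper bound on $J$ | $2-z/2$ |
|---|---|---|---|
| $(1,1)$ | $(t+1)^3$ | $3/2$ | $3/2$ |
| $(\frac12,0)$ | $t(t+1)(t+3)$ | $\frac32\ln3<1.65$ | $1.75$ |
| $(\frac25,0)$ | $t(t+\frac23)(t+\frac72)$ | $\frac{18}{17}\ln\frac{21}4<1.76$ | $1.8$ |
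| $(\frac25,\frac4{25})$ | $(t+\frac19)(t+\frac25)(t+\frac{18}5)$ | $1.71$ | $1.8$ |

By convexity $J\le2-z/2$ on the whole region. Thus $2J+\ln z\le4-z+\ln z\le3$, and the last inequality is strict for $z<1$.

Take next $z\le2/5$ and put $L=-\ln z$. From (14),

$$P\ge t\big[t^2+(5-2z)t+6z-3z^2\big]\ge t\big(t+\tfrac65z\big)\big(t+5-\tfrac{16}5z\big),$$

which gives

$$\big(5-\tfrac{22}5z\big)J\le3\ln\frac{25-16z}{6z}\le3\ln\tfrac{25}6+3L-\tfrac{48}{25}z .$$

The inequality $2J-L<3$ therefore follows from

$$\tfrac12L+3\ln\tfrac{25}6-\tfrac{15}2+e^{-L}(4.68+2.2L)<0 . \tag{18}$$

The left side is convex, with second derivative $e^{-L}(0.28+2.2L)$. It is below $-0.08$ at $z=2/5$ and below $-0.17$ at $z=1/400$. So (18) holds on the whole interval.

Inserting the two estimates in (15), I arrive at the central inequality:

$${\cal D}V_S\le\frac{\phi^2}{8\pi^2}\,{\rm Tr}B^2\Big[\ln\frac{M^2}{Q^2}+c\Big],\qquad c=\begin{cases}3&\text{if all masses lie in }[M/20,M],\\2\ln5&\text{if all masses lie in }(0,M].\end{cases} \tag{19}$$

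For the sfermions, the eigenvalues of $v^2B$ are $m_f^2+D_{fL}$ and $m_f^2+D_{fR}$, whatever the flavour structure of the soft terms. Here

$$D_{fL}=M_Z^2\cos2\beta\,(T_{3f}-e_f\sin^2\theta_W),\qquad D_{fR}=M_Z^2\cos2\beta\,e_f\sin^2\theta_W .$$

Put $T_f=(m_f^2+D_{fL})^2+(m_f^2+D_{fR})^2$. Let $N_f$ be the number of colours and $M_f$ the heaviest mass among the sfermions with the charge of $f$. Each Dirac fermion adds $-N_ff(m_f^2)/16\pi^2$ to the potential. With all quark, lepton and sfermion loops included, the corrected bound is then

$$\boxed{M_h^2\le4\lambda_0v^2+\frac1{8\pi^2v^2}\sum_fN_f\Big[T_f\Big(\ln\frac{M_f^2}{Q^2}+c\Big)-2m_f^4\ln\frac{m_f^2}{Q^2}\Big]} \tag{20}$$

If only the top Yukawa coupling is kept in $B$, this reads

$$M_h^2\le M_Z^2\cos^22\beta+\lambda^2v^2\sin^22\beta+\frac{3m_t^4}{4\pi^2v^2}\Big[\ln\frac{M^2}{m_t^2}+c\Big], \tag{21}$$

with $M$ the heaviest up-type squark mass. No restriction has been placed on $x$, on $v/M$ or on the size of the trilinears. By (3), the value $c=3$ is approached at maximal mixing as $m_t/M\to0$, so it cannot be lowered. For a running top mass of 150 GeV, the two values of $c$ differ by about 1 GeV in $M_h$.

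The remaining one-loop contributions can also be bounded when the new particles are well above the weak scale. The Higgs mass is then fixed by Standard Model running from the $\overline{\rm MS}$ coupling $\lambda_H(M)$, defined by $V\supset\lambda_H|H|^4$. Suppose that all new scalars have masses in $[M/20,M]$, that all charginos and neutralinos have masses in $[m_\chi,M]$, and that the trilinears are at most a fixed multiple of $M$. I use $\overline{\rm DR}$ couplings at $Q=M$. The angle $\beta$ gives the direction of the light doublet in the corrected potential, and $x$ is the corrected singlet vev.

Let $a_r$ be the coefficient of $n_r|H|^2$ in the potential, where $n_r$ is a real singlet of mass $m_r$. Singlet exchange lowers $\lambda_H$ by $\sum_ra_r^2/2m_r^2\ge|a|^2/2M^2$. At fixed masses and other couplings, the one-loop matching is a polynomial in $a$ with bounded coefficients. It thus differs from its value at $a=0$ by at most $\epsilon|a|/M$, with $\epsilon$ of one-loop order. The two effects together are at most $\epsilon^2/2$, which is of two-loop order. The estimates below use no relation among masses and trilinears, so it is enough to make them at $a=0$. There

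$$\lambda_H=\lambda_0(1-2\delta Z)+\delta\lambda , \tag{22}$$

where $\delta Z$ and $\delta\lambda$ are the threshold corrections to the kinetic term and to the coefficient of $\phi^4$.

By (19) at $\phi\to0$, the sfermions contribute at most $6\sum_fN_fT_f/v^4$ to $64\pi^2\delta\lambda$. For the Higgs scalars put $s=\sin2\beta$ and $\rho=\lambda^2-\bar g^2$. Expanding the quartic potential around (4) (cf. [13]), the heavy block of $B$ has eigenvalues $\lambda^2\pm\lambda ks$ on the singlets, and on the heavy doublet

$$b_H=\lambda^2-\tfrac12\bar g^2-\tfrac32\rho s^2,\qquad b_A=\lambda^2-\tfrac12\bar g^2-\tfrac12\rho s^2,\qquad b_\pm=\tfrac14(g^2-g'^2)-\tfrac12\rho s^2 .$$

At $a=0$ the matrix $A$ acts only within this block of six real fields. By (19) the block contributes at most $3T_H$, with

$$T_H=b_H^2+b_A^2+2b_\pm^2+2\lambda^4+2\lambda^2k^2s^2 . \tag{23}$$

The purely light loops cancel in the matching. The entries of $B$ joining the two doublets are $(3,1,1,1)\times\frac14\rho\sin4\beta$. They give $\frac32\rho^2\sin^24\beta\,[\ln(M_A^2/M^2)-1]$, which is at most $-\frac32\rho^2\sin^24\beta$. Scalar loops give $\delta Z\ge0$, and can be dropped from that term.

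For charginos and neutralinos, embed the Weyl mass matrix ${\cal M}_F$ in the Hermitian matrix

$$K=\begin{pmatrix}0&{\cal M}_F\\{\cal M}_F^\dagger&0\end{pmatrix}=K_0+\phi Y,\qquad V_\chi=-\frac{{\rm Tr}f(K^2)}{64\pi^2}.$$

The nonzero singular values of $d{\cal M}_F/d\phi$ are $\bar g$, $\lambda$, $g\sin\beta$ and $g\cos\beta$, each twice. Hence ${\rm Tr}Y^2=4Y_2$ and ${\rm Tr}Y^4=4Y_4$, with

$$Y_2=\bar g^2+\lambda^2+g^2,\qquad Y_4=\bar g^4+\lambda^4+g^4(\sin^4\beta+\cos^4\beta). \tag{24}$$

The $\phi^4$ coefficient of ${\rm Tr}\ln(t+K^2)$ is $-\frac12{\rm Re\,Tr}[(K_0+i\sqrt t)^{-1}Y]^4$. By Hölder's inequality it is at least $-2Y_4/(t+m_\chi^2)^2$. Eq. (8) then limits the contribution to $64\pi^2\delta\lambda$ to $4Y_4\ln(M^2/m_\chi^2)$. In terms of the eigenvalues $d_i$ of $K_0$, the fermion bubble gives

$$64\pi^2\delta Z=\sum_{ij}|Y_{ij}|^2\int_0^1d\theta\Big[\ln\frac{M^2}{E}-\frac{\theta(1-\theta)(d_i+d_j)^2}{E}\Big]\ge-4Y_2 ,$$

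where $E=\theta d_i^2+(1-\theta)d_j^2$. Indeed the logarithm is non-negative, and the last fraction is at most 1 by the Cauchy–Schwarz inequality.

Finally, the constant in the vector boson potential is $3/2$ in $\overline{\rm DR}$ and $5/6$ in $\overline{\rm MS}$, which adds $-g^4-2\bar g^4$. Collecting all terms, up to two-loop corrections,

$$\boxed{\begin{aligned}\lambda_H(M)\le\lambda_0+\frac1{64\pi^2}\Big[&\frac6{v^4}\sum_fN_fT_f+3T_H-\frac32\rho^2\sin^24\beta\\&+4Y_4\ln\frac{M^2}{m_\chi^2}+8\lambda_0Y_2-g^4-2\bar g^4\Big]\end{aligned}} \tag{25}$$

Every one-loop diagram is accounted for, and the soft terms enter only through $M$ and $m_\chi$.

The proof of (19) also identifies where the maximum lies, and this allows the leading two-loop term to be included. Let $y$ be the Standard Model top Yukawa coupling at $M$. Neglect the other Yukawa couplings and the electroweak ones, and write the left-right block of $A$ for the up-type squarks as $yX$. Their threshold is

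$$\delta\lambda_H=\frac{3y^4}{16\pi^2}(\Delta_1+\alpha_s\Delta_2),\qquad\Delta_1=\frac{{\cal C}|_{\phi=0}}{2y^4}\le3 . \tag{26}$$

Suppose $\Delta_1=3$. Equality in (15) requires $z=1$ wherever $B_{ij}\ne0$, so $\tilde t_L$ and $\tilde t_R$ are eigenstates of mass $M$. Equality in (13) then requires $\Pi=6M^2B/(t+M^2)$, and the limit $t\to\infty$ gives $A^2=6M^2B$. Hence $|X_{33}|=\sqrt6M$ and all other entries of $X$ vanish. Degenerate stops at maximal mixing are thus the only maximizers.

At these points the other squarks drop out of $\Delta_2$, since each diagram of this order has a single flavour line. For stop and gluino masses equal to $M$ and real $\xi=X_{33}/M$, with soft terms in $\overline{\rm DR}$, the known result [14] is

$$\Delta_2=\frac1{9\pi}\Big(-12\xi-6\xi^2+14\xi^3+\frac12\xi^4-\xi^5\Big). \tag{27}$$

There is at most one gluino propagator, so $\Delta_2$ is affine in the cosine of the relative phase of $X_{33}$ and the gluino mass. Its largest value on the maximizers is therefore the one at $\xi=+\sqrt6$.

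Now let all six squark masses range over $[M/20,M]$, with arbitrary mixings and with $X$ in a fixed closed ball containing these points. Both $\Delta_1$ and $\Delta_2$ are continuous on this compact set. A maximum of $\Delta_1+\alpha_s\Delta_2$ has $\Delta_1\ge3-O(\alpha_s)$, so it approaches the one-loop maximizers as $\alpha_s\to0$. For a gluino of mass $M$ it follows that

$$\max(\Delta_1+\alpha_s\Delta_2)=3+(4\sqrt6-2)\frac{\alpha_s}\pi+o(\alpha_s). \tag{28}$$

For any other gluino mass, the same argument gives the maximum in terms of the corresponding degenerate-stop formula.

Perturbativity enters these bounds only through the allowed couplings. The existing renormalization group analyses can be used unchanged; they give $\lambda\lesssim0.7$ near the optimal $\tan\beta\simeq2$ [5]. I do not claim a lower figure for the benchmark of [5], which is realized at an explicit parameter point. The gain is that the maximization over soft terms, previously done on selected slices, is now done over all of them. In particular, (21) turns a given $M_h$ into a one-loop lower limit on the heaviest up-type squark mass which no flavour structure or phase can evade.

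Three points remain open. I have not shown that $c=3$ also holds for mass ratios above 20, where the best constant is only known to lie between 3 and $2\ln5$. The electroweak and singlet terms of (25) are upper bounds which need not be attained. The two-loop terms other than (28) have not been bounded.
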